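\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf An $N=2$ Locally Supersymmetric Action\\ for Massless Particles of Any Spin}
\vskip 1cm
{Abstract}
\end{center}
Every massless particle with finitely many polarizations, in any dimension
$D\geq4$, is shown to have a real, Lorentz covariant action with finitely many
world-line fields and $N=2$ local supersymmetry. One supersymmetry is not
enough: on the mass shell, every $N=1$ model splits into copies of the Dirac
particle and of the supersymmetric scalar particle of Bastianelli and Consoli.
Among free models with a finite spin space and the Klein--Gordon hamiltonian,
the least number of local supersymmetries needed for spin $s$ is therefore
$\min(2s,2)$, instead of the customary $2s$. We also determine which particles
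admit an $N=2$ model whose on-shell supermultiplets are all long. In even
dimensions they are exactly the non-chiral ones.

\section{Introduction}
\label{sec:intro}

The gauge algebra of a first quantized theory is not fixed by its spectrum.
Berkovits and Vafa showed that bosonic strings are special vacua of the $N=1$
string, and that $N=1$ strings are special vacua of the $N=2$ string \cite{BV}.
The chain was extended to all $N$ in \cite{BOP}, and explained in terms of
induced modules and nonlinear realizations in \cite{Ind}. Bastianelli and
Consoli \cite{BC} brought the mechanism to the world-line. They obtained the
scalar particle from $N=1$ supergravity, which normally describes spin
$\frac12$ \cite{Brink}. All these embeddings raise $N$, and they do not say how
small $N$ can be for a given spectrum. The standard spinning particle uses
$N=2s$ for spin $s$ \cite{ON}, and it remains the basis of the supersymmetric
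world-line treatments of gravity, with $N=4$, and of higher spins
\cite{Recent}.

Here we find the least $N$ for every massless particle. We consider free models
in flat space with hamiltonian $p^2$, a finite dimensional spin space, and
supercharges that are arbitrary covariant polynomials in the momentum. We prove
three statements. First, $N=2$ world-line supergravity is universal. It has a
background for every helicity representation in every dimension $D\geq4$,
including chiral representations and those of mixed symmetry. Second, the model
of \cite{BC} and the Dirac particle are the only building blocks at $N=1$, so
that no spin above $\frac12$ can be reached there. Third, an $N=2$ background
with only long multiplets exists precisely when the helicity content is a
difference of two Lorentz representations.

Several of our tools are known. A BRST charge and the antighost generate an
$N=2$ algebra \cite{Twist}, and such an algebra was gauged in \cite{BV}. One of
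our supercharges has the block form of the covariant BRST charges of free field
theory \cite{SZ}. In that setting the particle is the cohomology of the charge,
while we need it to be the full solution space of the constraints. The algebra
behind our construction is the theory of resolutions over a hypersurface
\cite{Eis,Avr}. The normal form of section \ref{sec:one} is a Lorentz covariant
version of the classification of matrix factorizations of a quadric \cite{MF},
and we give a direct proof of it. Related methods were applied to world-line
supermultiplets in \cite{ENSW}, where the quadric is that of the nilpotent
supercharges and not the mass shell. To our knowledge the three statements
above are new.

\section{Rigid supersymmetric models}
\label{sec:rigid}

We use a mostly minus metric in $D\geq4$ dimensions. A Lorentz representation
is a finite dimensional complex representation of $Spin(1,D-1)$. A matrix
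$X(p)$ between two such representations is covariant if
$X(Lp)=LX(p)L^{-1}$ for all Lorentz transformations $L$. Matrices are polynomial
in $p$ unless we say otherwise.

A {\it background} consists of a $\mathbb Z_2$-graded Lorentz representation
$V$, the spin space, together with odd covariant supercharges. For $N=0$ there
are none. For $N=1$ there is one, with $Q^2=p^2$. For $N=2$ there are two, with
\begin{equation}
Q^2=\bar Q^2=0,\qquad \{Q,\bar Q\}=p^2,\qquad [J,Q]=Q,\qquad [J,\bar Q]=-\bar Q .
\label{alg}
\end{equation}
The R-charge $J$ is a constant Lorentz invariant matrix, diagonalizable with
integer eigenvalues, and $(-1)^J$ is the grading. The Dirac particle has
$Q=\gamma\cdot p$. The scalar model of \cite{BC} has, up to normalizations,
\begin{equation}
Q=b_1+c_1p^2,\qquad \{b_1,c_1\}=1,\qquad b_1^2=c_1^2=0 .
\label{BCQ}
\end{equation}
The usual $N=2$ particle has $Q=\psi\cdot p$ and $\bar Q=\bar\psi\cdot p$.

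After gauging, the charges become constraints on the wave function. Fix a
future pointing null momentum $k$. The space ${\cal P}$ of physical
polarizations at $k$ is $V$ for $N=0$. For $N=1$ it is $\ker Q(k)$, or its even
or odd part if the $\mathbb Z_2$ R-symmetry is also gauged. For $N=2$ it is
\begin{equation}
{\cal P}=\ker Q(k)\cap\ker\bar Q(k)\cap\ker J .
\label{phys}
\end{equation}
This space carries a representation of the little group of $k$, which is
generated by $Spin(D-2)$ and by the null rotations. A {\it helicity
representation} $E$ is a finite dimensional representation of the little group
on which the null rotations act trivially. If it is irreducible, with highest
weight $(s_1,\dots,s_r)$, its spin is $s=|s_1|$. We say that a background
{\it describes} $E$ if ${\cal P}\cong E$.

We will need two standard facts. The first is that a covariant matrix vanishing
at $k$ vanishes on the light cone, and so is divisible by $p^2$. The second is
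that any map between Lorentz representations which commutes with the little
group is the value at $k$ of a unique covariant matrix with harmonic polynomial
entries. To see this, decompose the map into eigenvectors of the boost that
rescales $k$, normalized so that $k$ has weight one. A component of weight
$\ell$ is a highest weight vector of weight $(\ell,0,\dots,0)$. It is therefore
the image of $k^{\otimes\ell}$ under an invariant map defined on the traceless
symmetric tensors of rank $\ell$, and we replace $k^{\otimes\ell}$ by the
traceless part of $p^{\otimes\ell}$. Uniqueness holds because a harmonic
polynomial divisible by $p^2$ is zero. In particular, harmonic covariant
matrices between two given representations have bounded degree.

The two terms in (\ref{BCQ}) are separately nilpotent and anticommute to $p^2$.
Our $N=2$ models deform this pair. They are built from a chain of covariant
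matrices
\begin{equation}
G_{-1}\xrightarrow{\ g_{-1}\ }G_0\xrightarrow{\ g_0\ }G_1\longrightarrow\cdots
\xrightarrow{\ g_{n-1}\ }G_n,\qquad n\geq2,
\label{chain}
\end{equation}
such that, for some covariant matrices $t_j$, $\pi$ and $g'$,
\begin{align}
&g_{j+1}g_j=p^2\,t_j\qquad(-1\leq j\leq n-2),\label{c1}\\
&G_{-1}=G_0^\dagger,\qquad g_{-1}=i\pi,\qquad \pi^\dagger=\pi,\label{c2}\\
&g'g_{n-1}=p^2,\qquad g_{n-1}g'=p^2 .\label{c3}
\end{align}
Here $G^\dagger$ is the conjugate dual of $G$, and adjoints are taken at real
$p$. These conditions imply
\begin{equation}
g_{j+1}t_{j-1}=t_jg_{j-1},\qquad g't_{n-2}=g_{n-2},\qquad
g_0t_{-1}^\dagger+t_{-1}g_0^\dagger=0,
\label{ids}
\end{equation}
as one checks by multiplying each equation by $p^2$.

The spin space is $V=\bigoplus_{j=-n}^nV_j$, with $J=j$ on $V_j$ and
\begin{equation}
V_j=G_j\oplus G_{j-1}\quad(0\leq j<n),\qquad V_n=G_n,\qquad
V_{-j}=V_j^\dagger\quad(j>0).
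\end{equation}
We write $Q_j:V_j\to V_{j+1}$ and $\bar Q_j:V_{j+1}\to V_j$ for the blocks of
the supercharges. For $0\leq j\leq n-2$ they are
\begin{equation}
Q_j=\begin{pmatrix}g_j&-t_{j-1}\\ p^2&-g_{j-1}\end{pmatrix},\qquad
\bar Q_j=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\label{Qj}
\end{equation}
and at the end of the chain they are
\begin{equation}
Q_{n-1}=\begin{pmatrix}g_{n-1}&-t_{n-2}\end{pmatrix},\qquad
\bar Q_{n-1}=\begin{pmatrix}g'\\0\end{pmatrix}.
\label{Qtop}
\end{equation}
The space $V_0=G_0\oplus G_0^\dagger$ has the invariant hermitian form
$\eta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We define the
remaining blocks by reflection,
\begin{equation}
Q_{-1}=\eta Q_0^\dagger=
\begin{pmatrix}-t_{-1}^\dagger&g_{-1}\\ g_0^\dagger&p^2\end{pmatrix},\qquad
\bar Q_{-1}=\bar Q_0^\dagger\eta=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\label{Qneg}
\end{equation}
and $Q_{-j-1}=Q_j^\dagger$, $\bar Q_{-j-1}=\bar Q_j^\dagger$ for $j\geq1$.

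Let us verify (\ref{alg}). On $V_j$ with $0\leq j<n$, eqs.
(\ref{Qj})--(\ref{Qneg}) and (\ref{ids}) give
\begin{equation}
\bar QQ=\begin{pmatrix}p^2&-g_{j-1}\\0&0\end{pmatrix},\qquad
Q\bar Q=\begin{pmatrix}0&g_{j-1}\\0&p^2\end{pmatrix},
\label{QQ}
\end{equation}
while on $V_n$ one has $Q\bar Q=p^2$ and $\bar QQ=0$. Thus $\{Q,\bar Q\}=p^2$
for $J\geq0$. Next,
\begin{equation}
Q_{j+1}Q_j=\begin{pmatrix}
g_{j+1}g_j-p^2t_j&\ t_jg_{j-1}-g_{j+1}t_{j-1}\\
0&\ g_jg_{j-1}-p^2t_{j-1}\end{pmatrix}=0
\end{equation}
for $0\leq j\leq n-2$, with only the first row present at $j=n-2$. Across the
middle of the chain,
\begin{equation}
Q_0Q_{-1}=\begin{pmatrix}
-g_0t_{-1}^\dagger-t_{-1}g_0^\dagger&\ g_0g_{-1}-p^2t_{-1}\\
-(g_{-1}^\dagger+g_{-1})g_0^\dagger&0\end{pmatrix}=0 .
\end{equation}
The products $\bar Q_j\bar Q_{j+1}$ with $j\geq-1$ vanish by inspection. All
other relations are adjoints of these. We have therefore obtained an $N=2$
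background.

The form $\eta$ on $V_0$ and the pairings of $V_{-j}$ with $V_j$ define a
nondegenerate invariant hermitian form on $V$. For this form $Q$ and $\bar Q$
are hermitian and $J$ is antihermitian, just as $c_1p^2$, $b_1$ and the ghost
number are in (\ref{BCQ}). The real form of the R-symmetry is thus $SO(1,1)$,
and the bar on $\bar Q$ does not denote conjugation. As in \cite{BC}, the form is
indefinite before the constraints are imposed.

\section{A locally supersymmetric action for any helicity}
\label{sec:action}

To write an action we represent the spin space by oscillators, as is customary
for colour degrees of freedom \cite{Colour}. Let $z(\tau)$ take values in $V$,
with commuting components for even $J$ and anticommuting ones for odd $J$. Let
$\bar z$ be its conjugate with respect to the hermitian form. The coupling to
$N=2$ world-line supergravity is
\begin{equation}
S=\int d\tau\,\Big(p_\mu\dot x^\mu+i\bar z\dot z-\bar z{\cal A}z+\lambda\Big),
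\qquad
{\cal A}=e\,p^2+i\chi Q(p)+i\bar\chi\bar Q(p)+iaJ+\lambda .
\label{action}
\end{equation}
The real fields $(e,\chi,\bar\chi,a)$ are the einbein, the two gravitini and the
R-symmetry gauge field. Grassmann odd fields and parameters anticommute with odd
matrices. The multiplier $\lambda$ sets $\bar zz=1$, so that the spin variables
live on a projective superspace. The action is real, and it has finitely many
fields. The same prescription applied to (\ref{BCQ}) leaves a single pair of
fermions, and gives the phase space form of the action of \cite{BC}.

With $\Lambda=\xi p^2+i\varepsilon Q+i\bar\varepsilon\bar Q+i\alpha J+\beta$, the
local symmetries are
\begin{equation}
\begin{gathered}
\delta x^\mu=\bar z\,\frac{\partial\Lambda}{\partial p_\mu}\,z,\qquad
\delta p_\mu=0,\qquad \delta z=-i\Lambda z,\qquad \delta\bar z=i\bar z\Lambda,\\
\delta{\cal A}=\partial_\tau\Lambda-i[\Lambda,{\cal A}],
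\end{gathered}
\label{gauge}
\end{equation}
where $\partial_\tau$ acts only on the parameters. By (\ref{alg}), the last
equation is the standard transformation of the supergravity multiplet,
\begin{equation}
\begin{gathered}
\delta e=\dot\xi-i(\varepsilon\bar\chi+\bar\varepsilon\chi),\qquad
\delta a=\dot\alpha,\\
\delta\chi=\dot\varepsilon-a\varepsilon+\alpha\chi,\qquad
\delta\bar\chi=\dot{\bar\varepsilon}+a\bar\varepsilon-\alpha\bar\chi,
\end{gathered}
\end{equation}
together with $\delta\lambda=\dot\beta$. The variation of $i\bar z\dot z$ is
$\bar z(\partial_\tau\Lambda+\dot p_\mu\,\partial\Lambda/\partial p_\mu)z$. The
first term cancels against the variation of $-\bar z{\cal A}z$, and the second
against that of $p\cdot\dot x$ up to a total derivative. Hence $S$ is
invariant. From (\ref{gauge}) one also finds
\begin{equation}
[\delta(\Lambda_1),\delta(\Lambda_2)]=\delta\big(i[\Lambda_1,\Lambda_2]\big)
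\end{equation}
on all fields, without using the equations of motion. The structure constants
are field independent, so the master equation has the usual solution linear in
the antifields.

We now quantize \`a la Dirac, with normal ordering. The constraint $\bar zz=1$
selects the states with one oscillator. These form a copy of $V$, on which
$\bar zXz$ acts as the matrix $X$. The other constraints put the wave function
on the light cone and impose (\ref{phys}). For $(\phi,\omega)\in V_0$, the
condition $\bar Q=0$ gives $\omega=0$ by (\ref{Qneg}), and then $Q=0$ gives
$g_0\phi=0$. Therefore
\begin{equation}
{\cal P}=\ker g_0(k)\subset G_0 .
\label{Pker}
\end{equation}

{\it For every helicity representation $E$ there is an action of the form
(\ref{action}) that describes $E$.} By taking direct sums we may assume that $E$
is irreducible, with highest weight $(s_1,\dots,s_r)$ and spin $s$. We must find
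a chain (\ref{chain}) with $\ker g_0(k)\cong E$.

Let $G_0$ be the Lorentz representation with highest weight
$(s,s_1,\dots,s_r)$. Its subspace of boost weight $s$ is annihilated by the
generators of null rotations and is isomorphic to $E$. Call $u:E\to G_0$ the
inclusion, and give $E$ an invariant positive scalar product. The map
$uu^\dagger:G_0^\dagger\to G_0$ commutes with the little group and has boost
weight $2s$. It extends to a harmonic covariant matrix $\pi(p)$, homogeneous of
degree $2s$, with
\begin{equation}
\pi(k)=uu^\dagger .
\label{pi}
\end{equation}
By uniqueness of the extension, $\pi^\dagger=\pi$. This is the polynomial sum
over polarizations, familiar in four dimensions from \cite{Wein}. We set
$g_{-1}=i\pi$, so that (\ref{c2}) holds.

The other matrices are defined recursively. Let $R=\mathbb C[p]$ and
${\cal O}=R/(p^2)$. Given $g_{j-1}$, consider the row vectors $v$ with entries in
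${\cal O}$ such that $vg_{j-1}=0$. They form a finitely generated graded
${\cal O}$-module on which the Lorentz group acts. Choose finitely many
homogeneous generators which span a Lorentz representation, and take their
harmonic representatives as the rows of $g_j$. Then $g_j$ is covariant and
(\ref{c1}) holds. If $M_j$ is the quotient of $G_j^*\otimes{\cal O}$ by the rows
of $g_j$, we have by construction exact sequences
\begin{equation}
0\to M_j\to G_{j-1}^*\otimes{\cal O}\to M_{j-1}\to0,\qquad j\geq0 .
\label{syz}
\end{equation}
The nonzero complex null momenta form one orbit of the complex Lorentz group, so
$\pi$ has constant rank on them and $M_{-1}$ is locally free there. The
sequences (\ref{syz}) then split locally, and stay exact when evaluated at $k$.
This gives
\begin{equation}
\ker g_0(k)={\rm im}\,\pi(k)=u(E).
\label{exact0}
\end{equation}

It remains to end the chain. We use two results of commutative algebra for
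finitely generated graded modules \cite{BH}. The depth lemma says that
${\rm depth}\,A\geq\min({\rm depth}\,B,{\rm depth}\,C+1)$ for an exact sequence
$0\to A\to B\to C\to0$. The Auslander--Buchsbaum formula says that a nonzero
$R$-module of depth $d$ has projective dimension $D-d$. Since ${\cal O}$ has
depth $D-1$, eq. (\ref{syz}) gives ${\rm depth}\,M_j\geq\min(j+1,D-1)$. Take
$n=D-1$. Then $M_{n-1}$ has projective dimension at most one over $R$, so the
kernel $K$ of $G_{n-1}^*\otimes R\to M_{n-1}$ is a free $R$-module. Its rank is
$\dim G_{n-1}$, because it contains $p^2$ times every row vector. A graded
Lorentz invariant complement of $\sum_\mu p_\mu K$ in $K$ provides a basis of
$K$, and we use this basis as our choice of rows for $g_{n-1}$. This makes
$g_{n-1}$ a square covariant matrix. The rows of $p^2\cdot1$ lie in $K$, so
$p^2=g'g_{n-1}$ for a polynomial $g'$. Then $g'=p^2g_{n-1}^{-1}$ is covariant and
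(\ref{c3}) holds. With (\ref{Pker}) and (\ref{exact0}), the proof is complete.

The physical states also propagate with positive norm. On an open world-line,
integration over the proper time and the two gravitino moduli produces the
operator $[Q,\bar Q]/p^2$, up to normalization. In the sector $J=0$, eq.
(\ref{QQ}) gives
\begin{equation}
\frac{[Q,\bar Q]}{2i\,p^2}=
\begin{pmatrix}0&\pi(p)/p^2\\0&0\end{pmatrix}
+\frac i2\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
The second term is a contact term. The first is the free propagator of the field
$\phi$. Its residue between states $(\phi,\omega)$ is $\omega^\dagger\pi\omega$,
which on the forward cone is non-negative and has rank $\dim E$.

In four dimensions a shorter chain can be written in closed form. Let $\Delta$ be
a Weyl spinor and $s\geq\frac12$. The matrices
$P=p^0+\vec\sigma\cdot\vec p:\Delta^\dagger\to\Delta$ and
$\tilde P=p^0-\vec\sigma\cdot\vec p:\Delta\to\Delta^\dagger$ satisfy
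$P\tilde P=\tilde PP=p^2$. Take $n=2$ and
\begin{equation}
\begin{gathered}
G_0={\rm Sym}^{2s}\Delta,\qquad
G_1={\rm Sym}^{2s-1}\Delta\otimes\Delta^\dagger,\qquad
G_2={\rm Sym}^{2s-1}\Delta\otimes\Delta,\\
\pi=P^{\otimes2s},\qquad g_0=(1\otimes\tilde P)\big|_{G_0},\qquad
g_1=1\otimes P,\qquad g'=1\otimes\tilde P .
\end{gathered}
\end{equation}
Conditions (\ref{c1})--(\ref{c3}) hold with $t_{-1}=iP^{\otimes(2s-1)}\otimes1$
and with $t_0$ the inclusion $G_0\subset G_2$. The spin space has dimension
$24s+4$, and the constraints reduce to the helicity $s$ equation
\begin{equation}
\partial^{\dot AA_1}\phi_{A_1\dots A_{2s}}=0 .
\end{equation}
For $s=2$ this is the linearized self-dual Weyl tensor, obtained here with two
local supersymmetries instead of four.

Massive particles are covered as well. Apply the construction in $D+1$ dimensions
and fix the extra component of the momentum to $m$. The hamiltonian becomes
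$p^2-m^2$, and $E$ is now an arbitrary representation of the massive little group
$Spin(D-1)$.

\section{Equivalence of the $N=1$ models to scalar and Dirac particles}
\label{sec:one}

We next show that the second supersymmetry cannot be removed. {\it For every
$N=1$ background there is an even, covariant, invertible formal power series
$U(p)$ such that}
\begin{equation}
U^{-1}QU=\big[(b_1+c_1p^2)\otimes1_A\big]\oplus\gamma\cdot p .
\label{normal}
\end{equation}
{\it Here $A$ is a graded Lorentz representation, and the $\gamma^\mu$ are
constant odd matrices which transform as a vector and satisfy the Clifford
algebra. Modulo $p^2$, both $U$ and $U^{-1}$ are polynomials.} We assume neither
hermiticity nor scale invariance of $Q$.

We first split off the scalar models. The matrix $Q(0)$ is Lorentz invariant and
squares to zero. By complete reducibility there is a graded invariant
decomposition
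\begin{equation}
V=A\oplus Q(0)A\oplus V',
\end{equation}
with $Q(0)$ injective on $A$ and zero on $V'$. Let $\rho:V\to A$ invert $Q(0)$ on
$Q(0)A$ and vanish on $A\oplus V'$, and let $\rho'$ be the projection on $V'$.
The map $\Pi(p)v=(\rho v,\rho Q(p)v,\rho'v)$ from $V$ to $A\oplus A\oplus V'$ is
invertible at $p=0$, and hence as a formal series. The same is true of
\begin{equation}
U_1(p)(a'+c_1a,\,v')=Q(p)a'+a+\Pi(p)^{-1}(0,0,v'),\qquad a,a'\in A,\quad v'\in V' .
\end{equation}
Since $Q(Qa'+a)=Qa+p^2a'$, the supercharge acts on $a'+c_1a$ as in (\ref{BCQ}).
The series $\Pi^{-1}(0,0,v')$ generate the solutions of $\rho v=\rho Qv=0$, and
these equations are preserved by $Q$ because $Q^2=p^2$. So $U_1^{-1}QU_1$ is the
direct sum of the first term in (\ref{normal}) and of a covariant series $Q'(p)$
on $V'$, with $Q'^2=p^2$ and $Q'(0)=0$.

We then linearize $Q'$. Write $Q'=\gamma\cdot p+q_j+\dots$, where $q_j$ is the
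first nonzero term of degree $j\geq2$. In degrees $2$ and $j+1$, the equation
$Q'^2=p^2$ gives
\begin{equation}
(\gamma\cdot p)^2=p^2,\qquad \{\gamma\cdot p,q_j\}=0 .
\end{equation}
The Clifford algebra is central simple as a superalgebra. Every matrix on $V'$ is
therefore uniquely a sum $\sum\gamma^{\mu_1\dots\mu_l}C_{\mu_1\dots\mu_l}$ of
antisymmetrized products, with coefficients that commute with the $\gamma^\mu$ in
the graded sense. Represent these products by monomials in Grassmann variables
$\theta^\mu$. The graded commutator with $\gamma\cdot p$ becomes
$d=2p^\mu\partial/\partial\theta^\mu$. With
$\kappa=\theta^\mu\partial/\partial p^\mu$ we have $d\kappa+\kappa d=2\nu$, where
$\nu$ counts the total degree in $p$ and $\theta$ and commutes with $d$. Since
$dq_j=0$,
\begin{equation}
q_j=[\gamma\cdot p,X],\qquad X=\kappa\,(2\nu)^{-1}q_j .
\end{equation}
The matrix $X$ is even, covariant and of degree $j-1$, and
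$(1+X)Q'(1+X)^{-1}=\gamma\cdot p+O(p^{j+1})$. Iterating, we reach (\ref{normal}).

Finally, each homogeneous term of a covariant series equals a harmonic covariant
matrix modulo $p^2$, and such matrices have bounded degree. Hence $U$ and
$U^{-1}$ are polynomials modulo $p^2$. This proves the statement. On solutions of
the wave equation, (\ref{normal}) is thus a local field redefinition with a local
inverse, and it can be evaluated at $p=k$.

We can now read off the spectrum. The first term of (\ref{normal}) contributes a
copy of $A$ to $\ker Q(k)$. On $V'$, the Lorentz generators are the sum of the
spin matrices built from the $\gamma^\mu$ and of generators that commute with the
$\gamma^\mu$. Each parity component of $V'$ is a module of the even Clifford
algebra. It therefore has the form
$\bigoplus_\alpha\Delta_\alpha\otimes W_\alpha$, where the $\Delta_\alpha$ are the
fundamental spinors and the $W_\alpha$ are Lorentz representations. The kernel of
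$\gamma\cdot k$ equals that of the even element $\gamma^0\gamma\cdot k$. In
$\Delta_\alpha$ it is a fundamental spinor $\Sigma_\alpha$ of $Spin(D-2)$, on which
the null rotations act trivially. With or without the $\mathbb Z_2$ projection we
obtain
\begin{equation}
{\cal P}\cong W\oplus\bigoplus_\alpha\Sigma_\alpha\otimes W_\alpha ,
\end{equation}
where $W$ and the $W_\alpha$ are Lorentz representations.

If ${\cal P}$ is a helicity representation, the null rotations act trivially on
$W$ and on each $W_\alpha$. The ideal they generate is the whole Lorentz algebra,
so these representations are trivial. Only spins $0$ and $\frac12$ can then
occur. For $N=0$ the same argument applied to ${\cal P}=V$ leaves only spin $0$.
Conversely, the ordinary scalar particle has $N=0$, and each fundamental spinor
is described by a projected Dirac particle. Together with section
\ref{sec:action} this shows that {\it the least $N$ for which a background
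describes a given irreducible helicity representation of spin $s$ is}
\begin{equation}
N_{\rm min}=\min(2s,2).
\label{Nmin}
\end{equation}

The lower bound is special to massless particles. The Proca operator
$(p^2-m^2)\delta^\mu_\nu-p^\mu p_\nu$ and the matrix
$\delta^\mu_\nu-p^\mu p_\nu/m^2$ multiply to $p^2-m^2$, so they are the two blocks
of an $N=1$ supercharge for a massive vector.

\section{Backgrounds with only long multiplets}
\label{sec:long}

On the mass shell, $Q(k)$ and $\bar Q(k)$ generate a Grassmann algebra. Choose
vectors $v_a$ such that the $Q\bar Qv_a$ form a basis of the image of
$Q(k)\bar Q(k)$. The quartets $(v_a,Qv_a,\bar Qv_a,Q\bar Qv_a)$ are then linearly
independent. We call a background {\it regular} if they span $V$, that is, if
\begin{equation}
{\rm rank}\,Q(k)\bar Q(k)=\tfrac14\dim V .
\label{reg}
\end{equation}
The usual $N=2$ particle is regular. The backgrounds of section \ref{sec:action}
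may have short multiplets at nonzero R-charge, and we ask when these can be
avoided.

{\it A helicity representation $E$ is described by a regular $N=2$ background if
and only if there are Lorentz representations $W$ and $W'$ such that}
\begin{equation}
E\oplus W\cong W'\qquad\mbox{\it as representations of }Spin(D-2).
\label{virt}
\end{equation}
{\it In that case the background can be taken of the form given in section
\ref{sec:rigid}, so that the action (\ref{action}) is real.}

To prove necessity, choose the span of the $v_a$ to be invariant under $J$ and
$Spin(D-2)$, and let $E_j$ be its part of charge $j$. The common kernel of the
supercharges is spanned by the $Q\bar Qv_a$, so $E_0\cong E$. Moreover
$V_j\cong E_{j-1}\oplus E_j\oplus E_j\oplus E_{j+1}$. The $E_j$ vanish for very
negative $j$, and each $V_j$ is a Lorentz representation. By induction on $j$,
each $E_j$ is a difference of Lorentz representations.

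For sufficiency, suppose first that we have an exact sequence
\begin{equation}
0\to E\xrightarrow{\ u\ }G_0\to G_1\to\cdots\to G_m\to0,\qquad m\geq1,
\label{cores}
\end{equation}
in which the $G_j$ are Lorentz representations, possibly zero, and the maps
commute with the little group. Extend the maps $G_j\to G_{j+1}$ to covariant
matrices $g_0,\dots,g_{m-1}$, and define $\pi$ by (\ref{pi}). Put $n=m+1$,
$G_n=G_m$, $g_m=p^2$ and $g'=1$. Consecutive products vanish at $k$, so
(\ref{c1})--(\ref{c3}) hold, and the background describes $E$ by (\ref{Pker}). It
has $\dim V=4\sum_{j=0}^m\dim G_j$. Let $r_j$ be the rank of $g_j(k)$, so that
$r_m=0$. From (\ref{QQ}), its adjoint and the exactness of (\ref{cores}),
\begin{equation}
{\rm rank}\,Q(k)\bar Q(k)=r_{-1}+2\sum_{j=0}^{m-1}r_j
=\sum_{j=0}^m(r_{j-1}+r_j)=\sum_{j=0}^m\dim G_j .
\end{equation}
The background is therefore regular.

We still have to derive (\ref{cores}) from (\ref{virt}). The argument is modelled
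on Thomason's classification of dense subcategories \cite{Tho}. In the rest of
this section, a module is a finite dimensional algebraic representation of the
complexified little group. Let ${\cal C}$ be the class of modules that have a
finite resolution of the form (\ref{cores}). It is closed under direct sums and
tensor products. We use the standard formula
\begin{equation}
{\rm Ext}^j(X,Y)=H^j\big(\mathfrak u,{\rm Hom}(X,Y)\big)^{Spin(D-2)},
\label{ext}
\end{equation}
where $\mathfrak u$ is the abelian Lie algebra of null rotations. It shows that
${\rm Ext}^j=0$ for $j>D-2$. The proof has four steps.

(i) {\it Let $T$ be the vector representation. Any class in ${\rm Ext}^j(X,Y)$
with $j\geq1$ is killed by the inclusion $Y\to Y'=Y\otimes T^{\otimes\ell}$,
$y\mapsto y\otimes k^{\otimes\ell}$, for large $\ell$. If $Y\in{\cal C}$, then $Y'$
and $Y'/Y$ are in ${\cal C}$.}

The inclusion factors through $Y\otimes{\rm Sym}^\ell T$. The direct limit of the
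${\rm Sym}^\ell T$ under multiplication by $k$ is the ring of polynomials on the
hyperplane $k\cdot x=1$. This hyperplane has coordinates $(x_\perp,x^2)$, and the
null rotations translate $x_\perp$ and fix $x^2$. In the limit, their action on
${\rm Hom}(X,Y)$ is removed by a polynomial, $x_\perp$-dependent change of basis.
The cohomology in (\ref{ext}) then vanishes for $j\geq1$ by the polynomial
Poincar\'e lemma, so each class dies at some finite $\ell$. For the last
assertion, exterior multiplication by $k$ gives an exact sequence
$0\to\mathbb C\to T\to\wedge^2T\to\cdots\to\wedge^DT\to0$. The $\ell$-th tensor
power of this resolution of $\mathbb C$ shows that
$T^{\otimes\ell}/\mathbb Ck^{\otimes\ell}\in{\cal C}$, and we tensor with $Y$.

(ii) {\it If two terms of an exact sequence $0\to A\to B\to C\to0$ are in
${\cal C}$, so is the third.}

Let $A,C\in{\cal C}$, with resolutions starting with $A\to W$ and $C\to W'$. After
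tensoring the first with the resolution of $\mathbb C$ used in (i), we may assume
that $A\to W$ extends to $B$. Then $B$ embeds in $W\oplus W'$, and the quotient is
an extension of $W'/C$ by $W/A$. Induction on the length of the resolution of $C$
gives $B\in{\cal C}$.

Let $B,C\in{\cal C}$, and let $B\to W$ start a resolution. Then $W/A$ is an
extension of $W/B$ by $C$. It lies in ${\cal C}$ by the first case, and hence so
does $A$.

Let $A,B\in{\cal C}$, and choose $A\subset A'$ as in (i) to kill the class of the
extension. The pushout $(A'\oplus B)/A$ is isomorphic to $A'\oplus C$. It is also
an extension of $A'/A$ by $B$, so it lies in ${\cal C}$. The second case, applied
to its projection on $A'$, gives $C\in{\cal C}$.

(iii) {\it Every module $A$ has a complement, meaning a module $A^c$ with
$A\oplus A^c\in{\cal C}$.}

The vectors of $A$ annihilated by $\mathfrak u$ form a helicity representation,
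which embeds in a Lorentz representation by section \ref{sec:action}. After
enlarging the target as in (i), this embedding extends to $A$. The extension is
injective, since every nonzero submodule contains a nonzero vector annihilated by
$\mathfrak u$. Repeating this with the successive quotients, we get an exact
sequence
\begin{equation}
0\to A\to C_1\to\cdots\to C_l\to X\to0,\qquad C_i\in{\cal C},
\label{long}
\end{equation}
with $l=D-1$. Its class in ${\rm Ext}^l(X,A)$ is zero by (\ref{ext}).

We show by induction on $l$ that $A$ has a complement whenever it starts a
sequence (\ref{long}) of zero class. For $l=1$ the sequence splits and we take
$A^c=X$. For $l>1$, let $B=C_1/A$. The class of
$0\to B\to C_2\to\cdots\to X\to0$ maps to zero in ${\rm Ext}^l(X,A)$, so it comes
from a class in ${\rm Ext}^{l-1}(X,C_1)$. Kill the latter by an inclusion
$C_1\subset C_1'$ as in (i), and put $B'=C_1'/A$. Pushing out along $B\to B'$ gives
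a sequence $0\to B'\to C_2'\to C_3\to\cdots\to X\to0$ of zero class. Here $C_2'$ is
an extension of $C_1'/C_1$ by $C_2$, and so lies in ${\cal C}$. By induction
$B'\oplus Y\in{\cal C}$ for some $Y$. The surjection
\begin{equation}
C_1'\oplus B'\oplus Y\to B'\oplus Y,\qquad (c,b,y)\mapsto(c\ {\rm mod}\ A,\ y),
\end{equation}
has kernel $A\oplus B'$, which is in ${\cal C}$ by (ii).

(iv) {\it Whether a module lies in ${\cal C}$ depends only on its restriction to
$Spin(D-2)$.}

Two modules $A$ and $B$ with the same restriction have the same composition
factors $A_i$. Let $Y=\bigoplus_iA_i^c$. Both $A\oplus Y$ and $B\oplus Y$ are
iterated extensions of the $A_i\oplus A_i^c$, so both lie in ${\cal C}$. Applying
(ii) to $A\oplus(Y\oplus B)=(A\oplus Y)\oplus B$, we see that $A\in{\cal C}$ if and
only if $B\in{\cal C}$.

Now (\ref{virt}) and (iv) give $E\oplus W\in{\cal C}$, and (ii) gives
$E\in{\cal C}$. This is (\ref{cores}), and the criterion is proved.

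Condition (\ref{virt}) is easy to make explicit. The representation ring of the
Lorentz group is generated by the antisymmetric tensors and the fundamental
spinors. The vector restricts to the transverse vector plus two scalars, so the
image of the restriction map contains all transverse antisymmetric tensors. For
even $D$, each Weyl spinor restricts to $\Sigma_+\oplus\Sigma_-$. The image is
then the ring of characters invariant under a transverse reflection, and
(\ref{virt}) says that $E$ is isomorphic to its mirror image. For odd $D$, the
spinor restricts to $\Sigma\oplus\Sigma$, and (\ref{virt}) says that every
irreducible component of half-integer spin has even multiplicity. In four
dimensions the pair of helicities $\pm s$ thus has a regular background for every
$s$, while a single nonzero helicity has none. This is reminiscent of the
difficulty of writing covariant actions for chiral fields with finitely many
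auxiliary fields \cite{Chiral}.

\section{Conclusions}
\label{sec:concl}

The locally supersymmetric scalar particle of \cite{BC} is one case of a general
picture. At $N=1$ it is the only alternative to the Dirac particle. At $N=2$ a
deformation of it describes every massless particle with finitely many
polarizations, through a real action whose gauge algebra closes off-shell and
whose propagator has a positive residue. For free particles in flat space, the
universal theory sought in \cite{BV} therefore has a counterpart, and the
hierarchy reaches it at $N=2$ and not before. The gauge algebra does retain some
information about the spectrum, namely the bound (\ref{Nmin}) and, for regular
backgrounds, the condition (\ref{virt}).

The lower bound concerns backgrounds as defined in section \ref{sec:rigid}. It
does not apply to models with other phase spaces or with further constraints on
the wave function, such as twistor particles. The real structure of our $N=2$
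models has R-symmetry $SO(1,1)$, and we have not determined when the compact real
form can be used instead. Nor have we considered external fields. Coupling
(\ref{action}) to them requires deforming the supercharges while keeping the
constraints first class, and we expect the usual obstructions to higher spin
interactions to appear at that point.

\end{document}
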